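\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Poi}{\operatorname{Poi}}

\begin{document}

\title{Exact shortest paths in hyperbolic and other scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C80, 68Q87; Secondary: 60D05, 05C85}
\keywords{Hyperbolic random graphs, scale-free networks, shortest paths, bidirectional search, Poisson point process.}

\begin{abstract}
We consider the time needed to find a shortest path in a sparse random graph with degree exponent $\tau\in(2,3)$. Our class of models contains hyperbolic random graphs of every dimension, geometric inhomogeneous random graphs and Chung--Lu graphs. Suppose that each vertex stores a pointer to a neighbour of largest degree. We show that an exactly shortest path between two random vertices can then be found, with high probability, in time $O(\log\log n)$, which is the order of its length. Without preprocessing, time $O(n^{(\tau-2)/(\tau-1)})$ suffices, compared with the known bound $n^{1/2+o(1)}$ for exact search. We also prove that the worst-case cost of balanced bidirectional search is $n^{1/(\tau-1)+o(1)}$, closing a gap left by Bl\"asius et al. For threshold hyperbolic graphs, sorting the adjacency lists by degree allows every pair to be answered exactly in polylogarithmic time. None of the algorithms uses coordinates. The main probabilistic step is an anti-concentration bound for the doubly exponential growth rate of balls, valid in any underlying geometry.
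\end{abstract}

\maketitle

\section{Introduction}

Shortest paths in large real networks can usually be found after inspecting a tiny part of the graph. The standard method is bidirectional breadth-first search, and its speed has been studied on random graphs with power-law degrees, both without geometry \cite{BN} and with it \cite{BFF,Cerf}. The running times proved in these works are polynomial in the number $n$ of vertices. The paths themselves are far shorter: if the degree exponent $\tau$ lies in $(2,3)$, typical distances have order $\log\log n$ \cite{CL,ABF,BKL}. This article asks how much of the difference is necessary when the path must be exactly shortest.

Section \ref{s:back} reviews the known bounds and Section \ref{s:preview} describes ours. Section \ref{s:setup} defines the models and algorithms and states the theorems, which are proved in Section \ref{s:proofs}. The facts about Poisson processes that we use are collected in Section \ref{s:app}.

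\subsection{Searching in scale-free networks}\label{s:back}

In the models considered here each vertex has a weight, which is its expected degree up to constants. In Chung--Lu graphs \cite{CL} the weights alone determine the edge probabilities. In hyperbolic random graphs \cite{KPKVB} and geometric inhomogeneous random graphs (GIRGs) \cite{GIRG} the vertices also have hidden positions, and this produces clustering.

For graphs without geometry, Borassi and Natale \cite{BN} bounded the cost of balanced bidirectional search by $n^{(4-\tau)/2+o(1)}$. For hyperbolic random graphs in dimension two, Bl\"asius, Freiberger, Friedrich, Katzmann, Montenegro-Retana and Thieffry \cite{BFF} obtained the bound $n^{\max\{2\tau-4,1\}/(\tau-1)+o(1)}$ for the worst pair of vertices. It matches the maximum degree $n^{1/(\tau-1)+o(1)}$ if $\tau\le5/2$. For larger $\tau$ there is a gap, and the exponent of the upper bound tends to $1$ as $\tau\uparrow3$.

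For two random vertices, Cerf, Dayan, De Ambroggio, Kaufmann, Lengler and Schaller \cite{Cerf} find a path with at most one extra edge in time $n^{(\tau-2)/(\tau-1)+o(1)}$. Removing the extra edge raises their bound to $n^{1/2+o(1)}$; they remark that $n^{\tau-2+o(1)}$ is possible with adjacency queries. More recently, Mao \cite{Mao} gave an $o(\sqrt n)$-time search for Chung--Lu graphs. With preprocessing, there are guarantees for approximate distances \cite{Basu,CSTW}, and for exact distances when each vertex stores a label of polynomial size \cite{ZYG}.

\subsection{A preview of the results}\label{s:preview}

Our first result is that, for almost all pairs, exactness has no extra cost. From each endpoint we search a very small ball and then move repeatedly to a neighbour of largest degree. One comparison of degrees decides how the two walks should be joined, and the resulting path is shortest with high probability. The other two results concern all pairs at once. Table \ref{tab} summarises the bounds.

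\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Task & Earlier bound & This article & Theorem\\ \hline
Random pair, no preprocessing & $n^{1/2+o(1)}$ \cite{Cerf} & $O(n^{(\tau-2)/(\tau-1)})$ & \ref{t:main}\\
Random pair, linear preprocessing & as above & $O(\log\log n)$ & \ref{t:main}\\ \hline
Worst pair, bidirectional search & $n^{\frac{\max\{2\tau-4,1\}}{\tau-1}+o(1)}$ \cite{BFF} & $n^{1/(\tau-1)+o(1)}$ & \ref{t:bfs}\\
Worst pair, linear preprocessing & as above & $(\log n)^{O(1)}$ & \ref{t:all}\\ \hline
\end{tabular}
\medskip
\caption{Time to find an exactly shortest path. The last row is for threshold hyperbolic graphs. The new bounds in the second and third rows are tight.}\label{tab}
\end{table}

The algorithms of \cite{Cerf} are correct on every input, and only their running time is random. In Theorems \ref{t:main} and \ref{t:all}, correctness also holds only with high probability. We do not prove a lower bound matching the first row.

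The proof of Theorem \ref{t:main} follows a picture known for the configuration model \cite{HHZ,HK}. The largest weight within distance $i$ of a vertex is about $\exp\{Z(\tau-2)^{-i}\}$ for a random rate $Z$. The rates of the two endpoints determine their distance, unless they lie close to certain critical values. In the configuration model $Z$ is a branching process limit \cite{Davies}, and the absence of atoms is taken as an assumption in \cite{HK}. With clustering, neighbourhoods are not branching processes. We therefore prove directly that the rate stabilises and avoids any prescribed value (Lemma \ref{l:dich}). The main tool is that edge probabilities along a tree can be integrated one leaf at a time, as in the sub-tree counts of Owada and Yogeshwaran \cite{OY}. We apply this to paths with level-dependent weight bounds, in the manner of \cite{DMM}.

Several other ingredients have earlier sources. Moving to the neighbour of largest degree was proposed as a search heuristic in \cite{ALPH}. The role of a single edge between two heavy vertices is pointed out in \cite{Cerf}. Our assumptions adapt those of Bringmann, Keusch and Lengler \cite{BKL}. Lemmas \ref{l:stall} and \ref{l:escape} are versions of their greedy path and bulk lemmas, and the polylogarithmic diameter bound that we reprove on the way is theirs. The search in Theorem \ref{t:all} resembles a query in a contraction hierarchy \cite{GSSD}, but needs no shortcut edges.

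\section{Setup and results}\label{s:setup}

\subsection{The model}

Fix $\tau\in(2,3)$ and put
\[
\beta=\tau-2,\qquad \rho=\frac{\beta}{1+\beta},\qquad\text{so that}\qquad 1-\rho=\frac1{1+\beta}=\frac\rho\beta,\qquad \rho<\frac12 .
\]
For each $n$, let $\mu_n$ be a non-atomic probability measure on a Borel space. Each point $x$ has a weight $w_x\ge1$, and $p_n(x,z)\in[0,1]$ is a symmetric kernel; both are measurable. The vertices of $G_n$ form a Poisson process of intensity $n\mu_n$. Given the vertices, each pair $x,z$ is joined independently with probability $p_n(x,z)$. The mean number of neighbours of $x$ with weight at least $y$ is
\[
m_n(x,y)=n\int p_n(x,z)\one\{w_z\ge y\}\,\mu_n(dz).
\]

\begin{definition}\label{d:model}
We call $(G_n)$ a \emph{scale-free model} if there are constants $0<c_0\le1\le C_0$ such that, for large $n$ and all $x,z$,
\begin{gather}
c_0\,y^{-1-\beta}\le\mu_n(w\ge y)\le C_0\,y^{-1-\beta},\tag{A1}\\
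c_0\,(w_x\wedge n/y)\,y^{-\beta}\le m_n(x,y)\le C_0\,w_x\,y^{-\beta},\tag{A2}\\
1-p_n(x,z)\le C_0\,\bigl(n/(w_xw_z)\bigr)^{c_0}.\tag{A3}
\end{gather}
The lower bounds are required for $1\le y\le c_0n$. The upper bounds are required for $y\ge1$, and then hold for all $y>0$.
\end{definition}

Suppose that a point consists of a weight and an independent position. If the average of $p_n(x,z)$ over the position of $z$ has order $1\wedge w_xw_z/n$, then (A1) implies (A2). With Pareto weights, the definition thus covers the Chung--Lu kernel $1\wedge w_xw_z/n$ and the GIRG kernels $1\wedge(w_xw_z/(n\|x-z\|^k))^{1/T}$, $0<T<1$, on the $k$-dimensional torus.

Our main example is the $d$-dimensional hyperbolic graph, parametrised as in \cite{OY}. Let $d\ge2$ and $\alpha,\zeta,\nu>0$ with $1/2<\alpha/\zeta<1$, and put $R_n=2[\zeta(d-1)]^{-1}\log(n/\nu)$. A point has a radius $r\in[0,R_n]$ with density proportional to $\sinh^{d-1}(\alpha r)$ and an independent uniform direction. Let $d_\zeta$ be the distance in hyperbolic $d$-space of curvature $-\zeta^2$, in these polar coordinates. The \emph{threshold hyperbolic graph} has $p_n=\one\{d_\zeta\le R_n\}$. The graph at \emph{temperature} $T\in(0,1)$ has
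\[
p_n=\bigl(1+\exp\{\zeta(d-1)(d_\zeta-R_n)/(2T)\}\bigr)^{-1}.
\]
Writing $\varphi(x,z)$ for the angle between two directions, set
\[
w_x=e^{\zeta(d-1)(R_n-r_x)/2},\qquad \sigma(x,z)=(n/\nu)\,\varphi(x,z)^{d-1}.
\]

\begin{lemma}\label{l:hyp}
These hyperbolic graphs are scale-free models with $\tau=2\alpha/\zeta+1$. Moreover,
\begin{equation}\label{e:adj}
\sigma(x,z)\le w_xw_z\quad\Longrightarrow\quad d_\zeta(x,z)\le R_n\quad\Longrightarrow\quad\sigma(x,z)\le\pi^{d-1}w_xw_z .
\end{equation}
\end{lemma}

An algorithm is given $n$, $\tau$ and the adjacency arrays of the graph, and can read a degree or an array entry in unit time. It sees neither weights nor positions. We write $\dist$ for graph distance, $B_i(s)$ for the ball of radius $i$ about $s$, and $L_i(s)=B_i(s)\setminus B_{i-1}(s)$. ``With high probability'' (w.h.p.) means with probability tending to one.

\subsection{Shortest paths between typical vertices}

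Let $h(x)$ be a neighbour of $x$ of largest degree, and let $z_*$ be a vertex of largest degree in the graph. One pass over the edges computes all of these. Given $s\ne t$, the algorithm \textsc{Climb} has three steps.
\begin{enumerate}
\item Grow $B_0(s),B_1(s),\dots$ until the total degree of the ball first exceeds $\log\log n$, and do the same for $t$. If either search exhausts its component before this happens, answer from that search.
\item Go from $s$, along the search tree, to a vertex of largest degree in its ball. Then apply $h$ until a vertex $u$ of degree at least $n^\rho$ is reached, giving up after $\log n$ moves. Obtain $v$ from $t$ in the same way.
\item If $\deg u\cdot\deg v>n$, output $s,\dots,u,v,\dots,t$. Otherwise output $s,\dots,u,z_*,v,\dots,t$.
\end{enumerate}

There is also a version without preprocessing. It evaluates $h$ by scanning adjacency lists. To replace $z_*$, it samples $\lceil n^\rho\rceil$ independent uniform neighbours of $u$. Among those of degree less than $n^\rho$ it selects one of largest degree, say $x$, and uses $h(x)$.

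\begin{theorem}\label{t:main}
Let $s,t$ be distinct uniformly chosen vertices in a scale-free model. With high probability, both versions of \textsc{Climb} output a shortest path from $s$ to $t$, or correctly report that there is no path. With high probability, the running time is
\begin{enumerate}
\item[(i)] $O(\log\log n)$ if $h$ and $z_*$ have been stored;
\item[(ii)] $O(n^{(\tau-2)/(\tau-1)})$ without preprocessing.
\end{enumerate}
\end{theorem}

The path has order $\log\log n$ edges, so (i) is optimal. The theorem also shows that two numbers per vertex, the length of its walk and the degree at the end of it, determine the exact distance for all but a vanishing fraction of the connected pairs.

\subsection{The worst case of bidirectional search}

Balanced bidirectional search \cite{BN,BFF} maintains balls $B_i(s)$ and $B_j(t)$. In each step it takes the side whose outer layer has the smaller total degree, pays that total, and adds the next layer. It stops when the balls meet or a new layer is empty.

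\begin{theorem}\label{t:bfs}
In a scale-free model, the maximum cost of balanced bidirectional search over all pairs of vertices is w.h.p.\ $n^{1/(\tau-1)+o(1)}$.
\end{theorem}

The exponent therefore decreases on the whole interval $(2,3)$, and tends to $1/2$ as $\tau\uparrow3$.

\subsection{Special case: threshold hyperbolic graphs}

Sort all adjacency lists by decreasing degree, breaking ties by label. Bucket sort does this in linear time, and afterwards adjacency can be tested by binary search. Given $K$, draw an arc $x\to z$ if $z$ is among the first $K$ entries in the list of $x$.

The algorithm \textsc{Ascend} runs breadth-first search along arcs, to depth $K$, from $s$ and from $t$. It tests every pair consisting of one vertex from each search for adjacency, and returns the shortest $s$--$t$ walk so obtained. If there is none, it reports that $s$ and $t$ are not connected.

\begin{theorem}\label{t:all}
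Consider a threshold hyperbolic graph in any dimension $d\ge2$. There is a constant $\kappa$ such that, with $K=\lceil(\log n)^\kappa\rceil$, the following holds w.h.p. For all pairs $s\neq t$ simultaneously, \textsc{Ascend} takes time $(\log n)^{O(1)}$ and returns a shortest path, or correctly reports that there is no path.
\end{theorem}

\section{Proofs}\label{s:proofs}

The letters $c,C$ stand for positive constants that depend only on the model and can change from one use to the next. Put $\Lambda=\log^2n$. We begin with the hyperbolic example.

\begin{proof}[Proof of Lemma \ref{l:hyp}]
By rescaling we may take $\zeta=1$. The integral $\int_0^r\sinh^{d-1}(\alpha u)\,du$ is at most $Ce^{\alpha(d-1)r}$, and is at least $ce^{\alpha(d-1)r}$ for $r\ge1$. This gives (A1) with $1+\beta=2\alpha$.

Let $x,z$ have radii $r,r'$ and angle $\varphi$, and put $g=(r+r'-R_n)/2$. Then $e^{-(d-1)g}=\nu w_xw_z/n$ and $\sigma(x,z)/(w_xw_z)=(\varphi e^g)^{d-1}$. If $g\le0$, then $d_1(x,z)\le R_n$ and \eqref{e:adj} is clear. Suppose that $g>0$. The law of cosines reads
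\begin{equation}\label{e:cos}
\cosh d_1(x,z)=\cosh(r-r')\cos^2(\varphi/2)+\cosh(r+r')\sin^2(\varphi/2).
\end{equation}
Hence $d_1(x,z)\le R_n$ exactly when
\[
\sin^2(\varphi/2)\le\frac{\sinh(r-g)}{\sinh r}\cdot\frac{\sinh(r'-g)}{\sinh r'} .
\]
Since $g\le(r\wedge r')/2$, each factor lies in $[e^{-g}/2,e^{-g}]$. Now \eqref{e:adj} follows from $\varphi/\pi\le\sin(\varphi/2)\le\varphi/2$.

For a uniform direction of $z$, the probability that $\sigma(x,z)\le V$ has order $1\wedge V/n$. This proves (A2) for the threshold kernel, and (A3) holds because $p_n=1$ when $g\le0$. The kernel at temperature $T$ is at least half the threshold kernel. By \eqref{e:cos} it is at most $1\wedge C(w_xw_z/\sigma)^{1/T}$, whose angular average is at most $Cw_xw_z/n$. So (A2) holds again. Finally, $d_1\le r+r'$ gives $1-p_n\le(n/(\nu w_xw_z))^{1/T}$.
\end{proof}

\subsection{Lemmas on paths and layers}

Let $G_n^s$ and $G_n^{s,t}$ be the graphs obtained by adding one or two independent points of law $\mu_n$. The total variation distance between $\Poi(n)$ and a fixed shift of it tends to zero. It therefore suffices to prove Theorem \ref{t:main} for $G_n^{s,t}$. For the same reason, a statement about the rooted graph $(G_n^s,s)$ transfers to $(G_n^{s,t},s)$ and $(G_n^{s,t},t)$ with error $o(1)$.

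\begin{lemma}\label{l:deg}
Let $N(x,y)$ be the number of neighbours of $x$ of weight at least $y$. With high probability, the two largest weights lie in $[n^{1-\rho}/\log n,\,n^{1-\rho}\log n]$, and for all vertices $x$ and all $y\ge1$,
\begin{equation}\label{e:N}
c(w_x\wedge n/y)y^{-\beta}-\Lambda\le N(x,y)\le C(w_x\wedge n/y)y^{-\beta}+\Lambda .
\end{equation}
In particular, $cw_x-\Lambda\le\deg x\le Cw_x+\Lambda$.
\end{lemma}

\begin{proof}
The first claim follows from (A1). For an added point $x$, the variable $N(x,y)$ is Poisson with mean $m_n(x,y)\le n\mu_n(w\ge y)$. Apply (A1), (A2) and \eqref{e:poi}, and take a union bound over vertices and dyadic $y\le2n$. Monotonicity extends the result to all $y$. The lower bound is vacuous for $y>c_0n/2$.
\end{proof}

Unless stated otherwise we now work in $G_n^s$ and drop $s$ from the notation. Put
\[
A_i=\max_{x\in B_i}w_x,\qquad W_i=\sum_{x\in B_i}w_x,\qquad Z_i=\beta^i\log A_i,
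\]
and let $\mathcal F_i$ be generated by $L_0,\dots,L_i$. Paths are self-avoiding, and $C_1=C_0/(1-\beta)$.

\begin{lemma}\label{l:path}
Let $b_0,b_1,\ldots>0$. Summing over paths $s=x_0,\dots,x_k$ with $w_{x_j}\le b_j$ for all $j$, we have
\begin{equation}\label{e:path}
\E\sum w_{x_k}\le C_1^k\,b_0\prod_{j=1}^kb_j^{1-\beta}.
\end{equation}
The expected number of extensions of these paths by one vertex of weight at least $b_{k+1}$ is at most
\begin{equation}\label{e:jump}
\prod_{j=0}^kC_1b_jb_{j+1}^{-\beta}.
\end{equation}
In $G_n^{s,t}$, the expected number of extensions by the vertex $t$ is at most $C_0/n$ times the right side of \eqref{e:path}. Finally, the expected number of paths of length $k$ from $s$ with all weights at most $b$ is at most $(C_0b)^k$.
\end{lemma}

\begin{proof}
By (A2), for every $x$,
\[
n\int p_n(x,z)\,w_z\one\{w_z\le b\}\,\mu_n(dz)\le\int_0^bm_n(x,y)\,dy\le C_1w_xb^{1-\beta}.
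\]
Use the Mecke formula \eqref{e:mecke} and integrate out $x_k,\dots,x_1$ in this order to get \eqref{e:path}. An extension contributes a factor at most $C_0w_{x_k}b_{k+1}^{-\beta}$, or $C_0w_{x_k}/n$ in the case of $t$. The last claim uses only $m_n(x,1)\le C_0w_x$.
\end{proof}

\begin{lemma}\label{l:layer}
Given $\mathcal F_i$, the number of vertices of $L_{i+1}$ with weight at least $y$ is Poisson. Its mean is at most $C_0W_iy^{-\beta}$. If $1\le y\le c_0n$, its mean is at least $\bigl(c_0(A_i\wedge n/y)-C_0W_{i-1}\bigr)y^{-\beta}$.
\end{lemma}

\begin{proof}
Put $q_i(z)=\prod_{x\in B_{i-1}}(1-p_n(x,z))$. By thinning and induction, given $\mathcal F_i$ the vertices outside $B_i$ form a Poisson process of intensity $nq_i\mu_n$. Their edges to $L_i$ and to one another are unexposed. So $L_{i+1}$ is a Poisson process whose density with respect to $n\mu_n$ is
\[
q_i(z)\Bigl(1-\prod_{x\in L_i}(1-p_n(x,z))\Bigr).
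\]
This is at most $\sum_{x\in L_i}p_n(x,z)$. It is at least $p_n(x^*,z)-\sum_{x\in B_{i-1}}p_n(x,z)$, where $x^*$ is a heaviest vertex of $B_i$. Now apply (A2).
\end{proof}

\begin{lemma}\label{l:stall}
If $a,y\ge1$ and $ay\le c_0n$, then
\[
\P(A_i\ge a\text{ and }A_{i+1}<y\text{ for some }i)\le\exp(-c_0ay^{-\beta}).
\]
\end{lemma}

\begin{proof}
Condition on the subgraph $H$ induced by the weights below $y$. Let $x$ be a vertex of weight at least $a$ that is nearest to $s$ in $H$. On the event in question, $x$ exists and lies in $B_i$, so it has no neighbour outside $H$. Given $H$, this has probability $e^{-m_n(x,y)}$, and $w_x\wedge n/y\ge a$.
\end{proof}

The next lemma shows that a large ball is unlikely to avoid heavy vertices.

\begin{lemma}\label{l:escape}
Let $M,D,k\ge1$, with $k$ an integer and $M^2\le c_0n$. Put $M'=(2C_0/c_0)^{1/\beta}M$ and $q=c_0M^{-\beta}/4$. Let $\mathcal B$ be the event that a path of length at most $k$, with all weights at most $M'$, joins $s$ to a vertex of degree greater than $D$. Then
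\[
\P(|B_i|\ge k\text{ and }A_{i+1}<M\text{ for some }i)\le e^{-qk/D}+2\P(\mathcal B)/q .
\]
\end{lemma}

\begin{proof}
Condition on the subgraph $H$ induced by the weights below $M$. Let $S$ consist of the first $k$ vertices of a breadth-first search from $s$ in $H$. On the event in question, $S$ exists and has no neighbour outside $H$.

Let $\lambda_j$ be the conditional mean number of vertices with weight in $[M,M')$ and exactly $j$ neighbours in $S$. These counts are independent Poisson variables. By (A2),
\[
\sum_{j=1}^kj\lambda_j=\sum_{x\in S}\bigl(m_n(x,M)-m_n(x,M')\bigr)\ge2qk .
\]
Thus either $\sum_{1\le j\le D}\lambda_j\ge qk/D$ or $\sum_{j>D}\lambda_j\ge q$. In the first case our event has conditional probability at most $e^{-qk/D}$. In the second case $\P(\mathcal B\mid H)\ge1-e^{-q}\ge q/2$, so this case has probability at most $2\P(\mathcal B)/q$.
\end{proof}

\subsection{Lemmas on the growth rate}

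\begin{lemma}\label{l:tight}
For each $\delta>0$ there are $0<\theta_1<\theta_2$ such that, for all sufficiently large $l$,
\[
\limsup_n\P(Z_l\ge\theta_2)\le\delta,\qquad\limsup_n\P(L_l\ne\emptyset,\ Z_l\le\theta_1)\le\delta .
\]
In particular, $A_l$ and $|B_l|$ are tight for each fixed $l$.
\end{lemma}

\begin{proof}
Take $b_j=\kappa\exp(\theta_2\beta^{-j})$ with $0<\kappa<1$. Consider the first $i$ with $A_i>b_i$. By \eqref{e:jump}, such an $i$ exists with probability at most
\[
\P(w_s>b_0)+\sum_{i\ge1}(C_1\kappa^{1-\beta})^i .
\]
Choose $\kappa$ small and then $\theta_2$ large. This proves the first bound and the tightness of $A_l$. Lemma \ref{l:path} then gives the tightness of $|B_l|$.

Next fix $M$ and $\varepsilon>0$, and apply Lemma \ref{l:escape} with $D=\varepsilon k$. On a shortest path witnessing $\mathcal B$, the last vertex has at most one neighbour on the path. Hence
\[
\P(\mathcal B)\le\sum_{j\le k}(C_0M')^j\;\P\bigl(\Poi(C_0M')>\varepsilon k-1\bigr),
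\]
which tends to zero as $k\to\infty$, by \eqref{e:poi}. If $L_k\neq\emptyset$, then $|B_{k-1}|\ge k$. Letting $\varepsilon\downarrow0$, we obtain
\begin{equation}\label{e:surv}
\lim_{k\to\infty}\limsup_n\P(L_k\ne\emptyset,\ A_k<M)=0 .
\end{equation}

Put $y_j=(j+j_0)\exp(\beta^{-j})$, with $j_0\ge1$ so large that $\sum_{j\ge0}\exp(-c_0y_jy_{j+1}^{-\beta})\le\delta/2$. By \eqref{e:surv}, choose $k$ with $\limsup_n\P(L_k\ne\emptyset,\ A_k<y_0)\le\delta/2$. Fix $l\ge k$. By Lemma \ref{l:stall}, outside an event of probability $\delta/2$, the inequality $A_k\ge y_0$ implies $A_l\ge y_{l-k}$, and so $Z_l\ge\beta^k$. Any sufficiently small $\theta_1<\beta^k$ works.
\end{proof}

The following lemma is the central step. It says that the rate ends up clearly above or clearly below any given level.

\begin{lemma}\label{l:dich}
Let $0<\theta_1<\theta_2$. There is a sequence $\delta_k\to0$ such that, for all $l\ge k$,
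\[
\limsup_n\sup_{\theta\in[\theta_1,\theta_2]}\P\Bigl(Z_l<\theta+\beta^k,\ \ \sup_{i\ge k}Z_i>\theta-\beta^k\Bigr)\le\delta_k .
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is large, and that $n$ is large in terms of $l$ and $\theta_2$. All error bounds below are uniform in $l$ and $\theta$. Put
\[
b_j=\exp(\theta\beta^{-j}),\qquad\gamma=(1-\beta)/20,\qquad M=k^\gamma,\qquad\varepsilon=k^{-1/2},
\]
so that $b_j=b_{j+1}^\beta$. Let $U$ be the event that $A_i>Mb_i$ for some $i\le k$.

\emph{Step 1: on $U$ the rate exceeds $\theta$.} Let $y_j=e^{-1}(j\vee k)^\gamma\exp\{(\theta+\beta^k)\beta^{-j}\}$. Then $y_j\le Mb_j$ for $j\le k$, and $y_jy_{j+1}^{-\beta}\ge c(j\vee k)^{\gamma(1-\beta)}$. By Lemma \ref{l:stall}, outside an event of probability at most
\[
\sum_{j\ge0}\exp\{-c(j\vee k)^{\gamma(1-\beta)}\}\xrightarrow[k\to\infty]{}0,
\]
$A_j\ge y_j$ implies $A_{j+1}\ge y_{j+1}$ for every $j<l$. On $U$ we then get $A_l\ge y_l$, and so $Z_l\ge\theta+\beta^k$.

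\emph{Step 2: on $U^c$ many of the $A_i$ are far below $b_i$.} By \eqref{e:path}, for $1\le i\le k$,
\[
\E[W_{i-1};U^c]\le k(C_1M)^kb_{i-1}.
\]
For $i\ge k/2$ we have $b_i/b_{i-1}\ge\exp\{(1-\beta)\theta_1\beta^{-k/2}\}$. By Markov's inequality, the probability that $U^c$ occurs and
\begin{equation}\label{e:Wsmall}
C_0W_{i-1}\le c_0\varepsilon b_i/2
\end{equation}
fails for some $i\in[k/2,k)$ tends to zero with $k$.

Call $i\in[k/2,k)$ \emph{favourable} if \eqref{e:Wsmall} holds and $A_i>\varepsilon b_i$. This event belongs to $\mathcal F_i$. On it, Lemma \ref{l:layer} with $y=2Mb_{i+1}$ gives
\[
\P(A_{i+1}\le Mb_{i+1}\mid\mathcal F_i)\le\exp(-c\varepsilon M^{-\beta}).
\]
Condition successively at the favourable indices. The probability that $U^c$ occurs and there are at least $k/4$ of them is at most $\exp(-ck\varepsilon M^{-\beta})$, which tends to zero. So on $U^c$, up to a vanishing error, there is a set $S$ of at least $k/5$ indices in $[k/2,k)$ such that $A_i\le\varepsilon b_i$ for $i\in S$.

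\emph{Step 3: such a deficit is never made up.} Fix $S$, and fix $\kappa\in(0,1)$ with $C_1\kappa^{1-\beta}\le1/2$. Define
\[
b_j'=\begin{cases}\varepsilon b_j,&j\in S,\\ Mb_j,&j<k,\ j\notin S,\\ \kappa\exp\{(\theta-\beta^k)\beta^{-j}\},&j\ge k.\end{cases}
\]
This sequence increases from index $k-1$ on. Suppose that $A_j\le b_j'$ for all $j<k$, and that $i\ge k$ is the first index with $A_i>b_i'$. A shortest path to a heaviest vertex of $B_i$ then has length $i$ and is counted in \eqref{e:jump}. Since $b_k'=\kappa b_k/e$, the probability of this is at most
\[
\prod_{j=0}^{i-1}C_1b_j'(b_{j+1}')^{-\beta}\le2^{-(i-k)}(C_1M)^k\varepsilon^{(1-\beta)k/5}(e/\kappa)^\beta .
\]
Sum over $i\ge k$ and over the at most $2^k$ sets $S$. The total is at most $C(2C_1k^{-\gamma})^k$, which tends to zero. Thus on $U^c$, up to a vanishing error, $Z_i\le\theta-\beta^k$ for all $i\ge k$.
\end{proof}

\begin{lemma}\label{l:ind}
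Fix $l$. The law of $(Z_l(s),Z_l(t))$ in $G_n^{s,t}$ is within total variation distance $o(1)$ of the law of two independent copies of $Z_l$.
\end{lemma}

\begin{proof}
Expose $B=B_l(s)$ in the graph without $t$. The remaining Poisson points have intensity $nq_l\mu_n$, with $q_l$ as in the proof of Lemma \ref{l:layer}. Delete $B$ and add a conditionally independent Poisson process $Q$ of intensity $n(1-q_l)\mu_n$, with fresh edges. Together with $t$, this gives a copy of $G_n^t$ independent of $\mathcal F_l$. Let $B'$ be its ball of radius $l$ about $t$. Then $B$ and $B'$ are the true balls, unless $\dist(s,t)\le2l$ or $B'$ meets $Q$.

By tightness, we may restrict to the event that all these balls have weights at most a constant $b$. Then $\dist(s,t)\le2l$ has probability $O(1/n)$ by Lemma \ref{l:path}. Given $\mathcal F_l$ and the new graph, a vertex $z\neq t$ belongs to $Q$ with probability $1-q_l(z)\le\sum_{x\in B}p_n(x,z)$. For fixed $x$ with $w_x\le b$, the restricted expectation of $\sum_{z\in B'}p_n(x,z)$ is $O(1/n)$, by counting paths from $x$ to $t$ as in Lemma \ref{l:path}. The restricted expectation of $|B|$ is $O(1)$, and the claim follows.
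\end{proof}

\subsection{Proof of the result for typical vertices}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\delta>0$. We show that the probability of failure is at most $O(\delta)+o(1)$. Take $\theta_1,\theta_2$ from Lemma \ref{l:tight}. For $\theta\in[\theta_1,\theta_2]$, let $I(\theta)$ be the unique integer such that
\[
a(\theta):=\frac{\theta\beta^{-I(\theta)}}{\log n}\in[\rho,1-\rho).
\]
It has order $\log\log n$. It takes at most $N_0$ values as $\theta$ varies, where $N_0$ does not depend on $n$.

Choose constants in the following order. Take $k$ with $N_0\delta_k\le\delta$, and then $\varepsilon\in(0,1)$ with $2\varepsilon\theta_2/\rho\le\beta^k/3$. Put $\xi=c_0\beta\varepsilon/10$. Take a grid from $\theta_1$ to $\theta_2$ with spacing $\eta\le\theta_1\xi\wedge\beta^k/3$. Finally, let $l\ge k$ be large in terms of all these constants.

If $L_l(s)$ or $L_l(t)$ is empty, then by tightness the first step of \textsc{Climb} w.h.p.\ exhausts that component and answers correctly. Assume from now on that both are nonempty.

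\emph{Step 1: the two rates are not critical.} By Lemma \ref{l:tight}, at a cost $O(\delta)$ we may assume that there is a grid point $\theta_s<\theta_2$ with $\theta_s<Z_l(s)\le\theta_s+\eta$, and likewise for $t$. Apply Lemma \ref{l:dich}, with both indices equal to $l$, at every grid point. For large $l$, at a further cost $O(\delta)$,
\begin{equation}\label{e:env}
A_i(s)\le b_i^s:=\exp\{(\theta_s+\eta)\beta^{-(i\vee l)}\}\qquad\text{for all }i\ge0,
\end{equation}
and likewise for $t$.

Fix a real number $a^*$. The set of $\theta\in[\theta_1,\theta_2]$ with $|a(\theta)-a^*|\le\varepsilon$ is a union of at most $N_0$ intervals, each of length at most $2\varepsilon\theta_2/\rho$. If $\theta_s$ lies in one of them, then $Z_l(s)$ is at distance less than $\beta^k$ from every point of that interval. By Lemma \ref{l:dich},
\[
\P(|a(\theta_s)-a^*|\le\varepsilon)\le\delta+o(1),
\]
uniformly in $a^*$. We use this with $a^*=\rho$ and $a^*=1-\rho$, and also, by Lemma \ref{l:ind}, with $a^*=1-a(\theta_t)$. Writing $a_s=a(\theta_s)$ and $a_t=a(\theta_t)$, we may therefore assume that
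\begin{equation}\label{e:noncrit}
a_s,a_t\in[\rho+\varepsilon,\,1-\rho-\varepsilon],\qquad|a_s+a_t-1|\ge\varepsilon .
\end{equation}

The grid is finite. We may thus fix a pair $(\theta_s,\theta_t)$ satisfying \eqref{e:noncrit}, bound the probability that it occurs together with \eqref{e:env} and a failure, and sum over pairs. Put $I=I(\theta_s)$ and $J=I(\theta_t)$. Since $\eta\beta^{-I}\le\xi\log n$,
\begin{equation}\label{e:top}
b_I^s\le n^{a_s+\xi},\qquad b_{I-1}^s\le n^{\beta(a_s+\xi)}\le n^{\rho-\beta\varepsilon/2},
\end{equation}
and likewise for $t$.

\emph{Step 2: the walk keeps up with the ball.} Put $D=16C_0/c_0$ and
\[
y_i=\exp\{(\theta_s-\eta+\beta^{i/2})\beta^{-i}\}.
\]
For large $l$ we have $Dy_i\le\exp(\theta_s\beta^{-i})$ for all $i\ge l$. In particular $A_l(s)\ge Dy_l$, and $Dy_iy_{i+1}\le n^{1-\varepsilon}$ for $l\le i<I$. We claim that, up to a small error, every $x\in B_i(s)$ with $l\le i\le I$ has the following properties.
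\begin{enumerate}
\item[(R1)] If $w_x<y_i$, then $\deg x<8C_0y_i$. If $w_x\ge Dy_i$, then $\deg x\ge8C_0y_i$.
\item[(R2)] If $i<I$ and $w_x\ge y_i$, then $x$ has a neighbour of weight at least $Dy_{i+1}$.
\end{enumerate}
To see this, work in $G_n^s$. Under \eqref{e:env}, $x$ is the end of a path from $s$ of length at most $i$, with weights at most $b_i^s$, on which $x$ has at most one neighbour. By \eqref{e:mecke}, its neighbours off the path form a Poisson process. Note that $y_i\ge y_iy_{i+1}^{-\beta}=\exp\{(1-\sqrt\beta)\beta^{-i/2}\}$. By (A2), \eqref{e:poi} and Lemma \ref{l:path}, the error is at most
\[
\sum_{i\ge l}3(i+1)(C_0b_i^s)^i\exp\bigl(-c\exp\{(1-\sqrt\beta)\beta^{-i/2}\}\bigr).
\]
Since $\log b_i^s=O(\beta^{-i})$, this tends to zero as $l\to\infty$. We take $l$ so large that its sum over all pairs of grid points is at most $\delta$.

By (R2) and induction, $B_i(s)$ contains a vertex of weight at least $Dy_i$ for each $l\le i\le I$. Let $i_0$ be the radius at which the first step of \textsc{Climb} stops. With high probability $i_0\ge l$, by tightness of $|B_l|$. Also $i_0\le I-1$, because $B_{I-1}(s)$ contains a vertex of polynomial degree.

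By (R1), the vertex chosen in $B_{i_0}(s)$ has weight at least $y_{i_0}$. If $i<I$ and $x\in B_i(s)$ has weight at least $y_i$, then (R2) and (R1) show that $h(x)\in B_{i+1}(s)$ has weight at least $y_{i+1}$. By Lemma \ref{l:deg} and \eqref{e:top}, all degrees in $B_{I-1}(s)$ are below $n^\rho$. A vertex of weight at least $y_I\ge n^{a_s-\xi}$ has degree above $n^\rho$. The walk therefore stops at index $I$. Applying the same argument to $t$, we get walks of lengths at most $I$ and $J$, with
\begin{equation}\label{e:uv}
n^{a_s-\xi}\le w_u\le n^{a_s+\xi},\qquad n^{a_t-\xi}\le w_v\le n^{a_t+\xi}.
\end{equation}
By \eqref{e:noncrit} and Lemma \ref{l:deg}, we have $\deg u\cdot\deg v>n$ exactly when $a_s+a_t>1$.

\emph{Step 3: there is no shorter path.} Consider an $s$--$t$ path of length $i+j+1$, with $i\le I$ and $j\le J$. Bound its first $i+1$ weights by \eqref{e:env} for $s$, and the others by \eqref{e:env} for $t$. Beyond level $l$ the products in \eqref{e:path} telescope, and $C_1^{I+J}=n^{o(1)}$. So the expected number of such paths is at most $n^{-1+o(1)}b_i^sb_j^t$.

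Every length between $1$ and $I+J$ can be written in this way with $i\le I-1$. By \eqref{e:noncrit} and \eqref{e:top}, the bound is then at most $n^{-\varepsilon+\xi+o(1)}$. If $a_s+a_t\le1-\varepsilon$, the bound for $(i,j)=(I,J)$ is at most $n^{-\varepsilon+2\xi+o(1)}$. Hence, up to an error $o(1)$,
\begin{equation}\label{e:lower}
\dist(s,t)\ge I+J+1+\one\{a_s+a_t<1\}.
\end{equation}

\emph{Step 4: the joining edges exist.} Call a path from $s$ a \emph{candidate} if it has length $I$, obeys the weight bounds in \eqref{e:env}, and ends at a weight of at least $n^{a_s-\xi}$. A shortest path to $u$ is a candidate. By \eqref{e:jump}, the expected number of candidates is at most
\[
n^{o(1)}\,b_{I-1}^s\,n^{-\beta(a_s-\xi)}\le n^{2\xi+o(1)} .
\]
Define candidates from $t$ in the same way. By \eqref{e:lower}, they are disjoint from the candidates from $s$. Suppose that $a_s+a_t\ge1+\varepsilon$. By \eqref{e:mecke} and (A3), the expected number of disjoint pairs of candidates with non-adjacent ends is at most
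\begin{equation}\label{e:nonedge}
n^{4\xi-c_0(\varepsilon-2\xi)+o(1)}=o(1).
\end{equation}
So $u$ and $v$ are adjacent in this case.

Call a vertex a \emph{hub} if its weight is at least $n^{1-\rho-\xi}$. The expected number of hubs is at most $C_0n^{2\xi}$, and no hub lies on a candidate. The weights of a hub and of the end of a candidate have product at least $n^{1+\varepsilon-2\xi}$. The bound \eqref{e:nonedge} therefore also shows that $u$ and $v$ are adjacent to every hub. By Lemma \ref{l:deg}, $z_*$ is a hub.

In both cases the output is a walk in the graph whose length is at most the right side of \eqref{e:lower}. It is therefore a shortest path. The first step costs $O(\log\log n)$ and the rest costs $O(I+J)$. This proves the theorem for the version with preprocessing.

\emph{Step 5: no preprocessing.} By \eqref{e:top}, scanning the lists along the two walks costs $o(n^\rho)$. The sampling and the evaluation of $h(x)$ cost $O(n^\rho)$. It remains to show that $h(x)$ is a hub.

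Put $\chi=\beta\xi/5$. Since $n^\rho\le w_u\le n^{1-\rho}$, \eqref{e:N} shows that a fraction at least $cn^{-\beta\rho}$ of the neighbours of $u$ have weight in $[n^{\rho-2\chi},n^{\rho-\chi})$. With high probability one of them is sampled. Lemma \ref{l:deg} then gives $w_x\ge n^{\rho-3\chi}$. By \eqref{e:N}, $x$ has a neighbour of weight at least $n^{(\rho-4\chi)/\beta}=n^{1-\rho-4\xi/5}$. Comparing degrees once more, we see that $h(x)$ is a hub.
\end{proof}

\subsection{Proofs of the results for all pairs}

\begin{proof}[Proof of Theorem \ref{t:bfs}]
If $s,t$ are the two heaviest vertices, the first step already costs $n^{1-\rho-o(1)}$, by Lemma \ref{l:deg}. For the upper bound, fix $\varepsilon>0$ with $(\rho+\varepsilon)(1+\beta)<1$. Put $M=\Lambda^{4/(1-\beta)}$ and $k=\lceil M^4\rceil$. We claim that w.h.p., for every starting vertex $s$ and all $i\le n$,
\begin{align}
&|B_i|<k&&\text{if }A_{i+1}<M,\label{e:b1}\\
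&A_i\le2\Lambda A_{i+1}^\beta&&\text{if }A_{i+1}<n^{\rho+\varepsilon},\label{e:b2}\\
&W_{i+1}\le C\bigl(W_iA_{i+1}^{1-\beta}+\Lambda A_{i+1}\bigr).&&\label{e:b3}
\end{align}
For \eqref{e:b1}, use Lemma \ref{l:escape} with $D=M^2$, noting that $\P(\mathcal B)\le(n+1)\P(\Poi(C_0M')>M^2-1)$. For \eqref{e:b2}, use Lemma \ref{l:stall} with dyadic $y\le2n^{\rho+\varepsilon}$ and $a=\Lambda y^\beta$. For \eqref{e:b3}, Lemma \ref{l:layer} and \eqref{e:poi} show that $L_{i+1}$ has at most $2C_0W_iy^{-\beta}+\Lambda$ vertices of weight at least $y$, for each dyadic $y\le n$. Multiply by $2y$ and sum over dyadic $y\le A_{i+1}$, using that w.h.p.\ no weight exceeds $n$. For an added point $s$, each of these applications fails with probability $n^{-\omega(1)}$. The claim follows from \eqref{e:mecke}.

Let $S$ and $T=T_s$ be the first indices at which $A_i\ge M$ and $A_i\ge n^{\rho+\varepsilon}$, respectively. If $S=\infty$, the component of $s$ has fewer than $k$ vertices by \eqref{e:b1}, and we call it small. Otherwise $S\le k+1$. For $S\le i\le T-2$, \eqref{e:b2} gives $A_{i+1}\ge A_i^{(1+\beta)/(2\beta)}$. Hence $T\le S+O(\log\log n)$.

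At the index $(S-2)\vee0$, the ratio $W_i/A_i$ is at most $k$. By \eqref{e:b2} and \eqref{e:b3}, each step up to index $T-1$ multiplies this ratio by at most $C\Lambda$. Thus $W_{T-1}\le n^{\rho+\varepsilon+o(1)}$ if $T\ge1$. Apply \eqref{e:b3} once more, with $A_T\le n^{1-\rho}\log n$. Since $\rho+(1-\rho)(1-\beta)=1-\rho$, we obtain
\begin{equation}\label{e:vol}
\sum_{x\in B_{T_s}(s)}\deg x\le C\Lambda W_T\le n^{1-\rho+\varepsilon+o(1)} .
\end{equation}
This also holds if $T=0$.

Take two points of weight at least $n^{\rho+\varepsilon}$. By (A1) and (A3), the number of their common neighbours of weight at least $n^{1-\rho-\varepsilon/2}$ is Poisson with mean at least $cn^{\varepsilon/2}$. So w.h.p.\ every two such vertices have a common neighbour. Consequently $\dist(s,t)\le T_s+T_t+2$ whenever neither component is small. In particular,
\begin{equation}\label{e:diam}
\text{every component has diameter at most }\ell:=3k=(\log n)^{O(1)} .
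\end{equation}

The search therefore takes $O(\ell)$ steps. If one of the components is small, each step costs at most $k^2$. Otherwise, as long as $B_i(s)$ and $B_j(t)$ are disjoint, we have $i\le T_s$ or $j\le T_t$. The cheaper side then costs at most the bound in \eqref{e:vol}; this comparison of strategies is the one used in \cite{BFF}. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Write $f\lesssim g$ if $f\le(\log n)^Cg$. The proof of Lemma \ref{l:deg} also shows that w.h.p., for all vertices $x$ and all $y,V\ge1$,
\begin{equation}\label{e:cap}
c(V\wedge n)y^{-1-\beta}-\Lambda\le\#\{z\ne x:\ w_z\ge y,\ \sigma(x,z)\le V\}\le C(V\wedge n)y^{-1-\beta}+\Lambda .
\end{equation}
Assume \eqref{e:diam}, \eqref{e:cap} and the conclusions of Lemma \ref{l:deg}. The rest of the argument is deterministic. Note that $\sigma^{1/(d-1)}$ satisfies the triangle inequality.

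\emph{Step 1: an exchange argument.} Let $s,t$ be connected. Among the shortest paths $s=x_0,\dots,x_r=t$, take one of largest total weight, and write $w_j=w_{x_j}$. Take indices with $b\ge a+2$, and put
\[
w_-=w_a\wedge w_b,\qquad w_+=w_a\vee w_b,\qquad Q=\max_{a<j<b}w_j .
\]
We claim that
\begin{equation}\label{e:exch}
w_-\wedge n/Q\lesssim Q^\beta\qquad\text{if }b=a+2\text{ or }Q\le w_+ .
\end{equation}
In either case every edge between $x_a$ and $x_b$ has weight product at most $Qw_+$. By \eqref{e:adj} and \eqref{e:diam}, $\sigma(x_a,x_b)\le(\pi\ell)^{d-1}Qw_+$. Let $x$ be the lighter of $x_a,x_b$, and put $D=(1+\pi\ell)^{d-1}$.

Suppose that a vertex $z\notin\{x_a,x_b\}$ has $w_z\ge DQ$ and $\sigma(x,z)\le w_-Q$. By the triangle inequality and \eqref{e:adj}, it is adjacent to both $x_a$ and $x_b$. Replacing $x_{a+1},\dots,x_{b-1}$ by $z$ gives either a shorter walk or a shortest path of larger total weight. So there is no such $z$. The lower bound in \eqref{e:cap} now gives $(w_-Q\wedge n)(DQ)^{-1-\beta}\lesssim1$, which is \eqref{e:exch}.

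\emph{Step 2: the path rises and then falls.} Let $x_p$ be a heaviest vertex of the path. For $j<p$, let $b$ be the first index after $j$ with $w_b\ge w_j$. If $b\ge j+2$, then \eqref{e:exch} applies with $Q<w_j=w_-$. It gives $w_j\lesssim1$ or $n\lesssim w_j^{1+\beta}$. The second alternative would make $x_j$ and $x_b$ adjacent by \eqref{e:adj}, which is impossible. Hence there is $M_0\lesssim1$ such that $w_{j+1}\ge w_j$ whenever $j<p$ and $w_j>M_0$.

Consider the relation
\begin{equation}\label{e:high}
w_x\wedge n/w_z\lesssim w_z^\beta .
\end{equation}
It holds for $(x,z)=(x_j,x_{j+1})$ whenever $j\le p-2$. This is clear if $w_j\le M_0$. Otherwise $w_j\le w_{j+1}\le w_{j+2}$, and we apply \eqref{e:exch} with $(a,b)=(j,j+2)$. By symmetry, it holds for $(x_j,x_{j-1})$ whenever $j\ge p+2$. If $0<p<r$, then \eqref{e:exch} also gives it for $(x_{p-1},x_p)$ or for $(x_{p+1},x_p)$.

\emph{Step 3: correctness.} By Lemma \ref{l:deg}, $\deg z'\ge\deg z$ implies $w_{z'}\ge w_z/\log^3n$. So if an edge $xz$ satisfies \eqref{e:high}, the upper bound in \eqref{e:N} shows that the position of $z$ in the list of $x$ is $\lesssim1$. Choose $\kappa$ so that $K$ exceeds both this bound and $\ell$. By Step 2, our shortest path consists of a directed path from $s$, one edge, and a reversed directed path from $t$. Thus \textsc{Ascend} finds a walk of length $r$. If $s$ and $t$ are not connected, it finds none.

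\emph{Step 4: running time.} If $x\to z$, then fewer than $K$ neighbours of $x$ have weight above $w_z\log^3n$. By the lower bound in \eqref{e:N}, there is $K'\ge1$ with $K'\lesssim1$ such that every arc satisfies
\[
w_x\wedge n/w_z\le K'w_z^\beta .
\]
Call $z$ \emph{central} if $w_z^{1+\beta}\ge n/K'$. By \eqref{e:cap}, the number of central vertices is $\lesssim1$. If $z$ is not central and $x\to z$, then $w_x\le K'w_z^\beta\le K'n^\rho$, so $x$ is not central either.

By backward induction, on a directed path from $s$ to a non-central $z$ all earlier weights are at most $(K')^{1/(1-\beta)}w_z^\beta$. If the path has at most $K$ arcs, then \eqref{e:adj} and the triangle inequality give $\sigma(s,z)\lesssim w_z^{1+\beta}$. By \eqref{e:cap}, the number of such $z$ in each of the $O(\log n)$ dyadic weight classes is $\lesssim1$. Both searches therefore visit $(\log n)^{O(1)}$ vertices. Each visit reads at most $K$ entries, and each adjacency test costs $O(\log n)$.
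\end{proof}

\section{Appendix}\label{s:app}

\subsection{The Mecke formula}

For a nonnegative measurable function $f$ of $k$ vertices and the graph,
\begin{equation}\label{e:mecke}
\E\sum_{x_1,\dots,x_k\text{ distinct}}f(x_1,\dots,x_k;G_n)=n^k\int\E f(x_1,\dots,x_k;G_n^{x_1,\dots,x_k})\,\mu_n(dx_1)\cdots\mu_n(dx_k).
\end{equation}
On the right, the points $x_1,\dots,x_k$ are added to the graph with independent edges. This is \cite[Theorem 4.4]{LP}, applied to the conditional expectation of $f$ given the vertex set. It remains valid when $s$ and $t$ are present and the sum runs over Poisson points. We also use that independently assigning types to the points of a Poisson process splits it into independent Poisson processes \cite[Chapter 5]{LP}.

\subsection{Poisson tails}

If $X$ is Poisson with mean $m$ and $x>0$, the exponential Markov inequality gives
\begin{equation}\label{e:poi}
\P(X\ge2m+x)\le e^{-x/2},\qquad\P(X\le m/2-x)\le e^{-x-m/8},\qquad\P(X\ge x)\le(em/x)^x .
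\end{equation}
The first two bounds also hold for $x=0$.

\end{document}
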